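\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}

\titleformat{\section}[block]{\large\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}[block]{\scshape\centering}{\thesubsection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
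\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crad}{Crad}

\title{\scshape A short proof of the power rate of convergence of discrete curves to SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binder and Richards proved that a discrete interface converges to SLE at a power-law rate if it has a martingale observable converging at such a rate and satisfies the Kemppainen--Smirnov crossing condition. We give a short proof of this theorem. The crossing condition yields a supermartingale for the Loewner flow of a single point, and integrating over the point bounds the derivative of the Loewner map near the tip. This one estimate replaces the tip structure modulus, the Aizenman--Burchard multiple-crossing bounds and the derivative estimates for SLE. In the radial case it also removes a stopping time from the statement.
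\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction and Background}

\subsection{Introduction}

Schramm--Loewner evolution (SLE) was proposed in \cite{Sch} as the scaling limit of curves in critical planar lattice models. Convergence has since been proved for loop-erased random walk \cite{LSW}, site percolation on the triangular lattice \cite{Smi,CN} and the Ising model \cite{CDHKS}, among others. Our subject is the speed of this convergence.

A convergence proof usually has two stages. A martingale observable identifies the limit of the Loewner driving term, and a regularity estimate allows one to pass from driving terms to curves. Kemppainen and Smirnov \cite{KS}, extending work of Aizenman and Burchard \cite{AB}, derived the regularity from a single bound on annulus crossings. For loop-erased random walk, the first stage was made quantitative by Bene\v{s}, Viklund and Kozdron \cite{BJVK}. The second was made quantitative by Viklund \cite{V}, using his \emph{tip structure modulus}. Binder and Richards \cite{BR} then proved the general statement, Theorem~\ref{thm:main} below.

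The second stage of their proof has many parts. The crossing condition gives multiple-crossing bounds, which limit the number of pieces of a given diameter in the curve. A topological analysis of the bottlenecks between pairs of pieces then bounds the tip structure modulus. Finally, Viklund's comparison lemma combines this bound with derivative estimates for SLE.

We replace all of this by an estimate for the flow of one fixed point. Once the point is seen from the driving value at a small angle, the crossing condition gives it an even chance of being left behind for good. Iterating this observation produces a supermartingale, and from it a derivative bound for the \emph{discrete} Loewner chain. SLE inherits the bound in the limit, and the theorem follows from the triangle inequality. We use no result of \cite{AB,BR,KS,V}. The classical facts we rely on are listed in Section~\ref{sec:loewner}.

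Several ideas come from earlier work. Martingales that are products of powers of the angle, height and conformal radius of a point go back to Rohde and Schramm \cite{RS}. Bounding the derivative at the tip through the forward flow of fixed points is due to Margarint, Shekhar and Yuan \cite{MSY}; see also Yuan \cite{Y}. Those papers apply It\^o's formula to the driving term. The step that appears to be new is to obtain such an estimate from a crossing bound alone (Lemmas~\ref{lem:behind} and~\ref{lem:onepoint}). Lemma~\ref{lem:halfdisc} is a special case of the conformal invariance of the crossing condition \cite[Proposition~2.6]{KS}, and we prove it by a similar length--area argument. Lemma~\ref{lem:gronwall} and the final triangle inequality are from \cite{V,JVRW}. For the driving term we follow the scheme of \cite{LSW,BJVK,BR}, in shortened form.

\subsection{Setting and Hypotheses}

We work in the setting of \cite{BR}, which we now recall.

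\subsubsection{Discrete Domains and Curves}

Let $D$ be a bounded simply connected domain with distinct accessible prime ends $a,b$. Fix a conformal map $\fp:(D,a,b)\to(\ID,-1,1)$ and put $c=\fp^{-1}(0)$.

\begin{definition}\label{def:approx}
Let $\Gamma^n$ be a finite planar graph with straight edges, whose faces make up a simply connected domain $D^n$ with $c\in D^n\subset D$. Let $a^n,b^n$ be prime ends of $D^n$ at vertices. We call $(D^n,a^n,b^n)$ a \emph{$1/n$-discrete approximation} of $(D,a,b)$ if
\begin{enumerate}
\item[(i)] all edges and faces have diameter at most $1/n$;
\item[(ii)] each point of $D\cap\partial D^n$ is joined to $\partial D$ by a curve in $D\setminus D^n$ of diameter at most $1/n$;
\item[(iii)] some crosscut of $D$ of diameter at most $1/n$ separates $a$ and $a^n$ from $c$, and likewise for $b$ and $b^n$.
\end{enumerate}
\end{definition}

Among the conformal maps $(D^n,a^n,b^n)\to(\ID,-1,1)$, let $\fp^n$ minimize $|\fp^n(c)|$. Put
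\[
\Phi(z)=i\,\frac{1+z}{1-z},\qquad \varphi=\Phi\circ\fp,\qquad \varphi^n=\Phi\circ\fp^n,\qquad \Crad(\varphi)=|(\varphi^{-1})'(i)|,
\]
and $d_*(z,z')=|\Phi^{-1}(z)-\Phi^{-1}(z')|$. On $\overline\IH$ we have $d_*(z,z')\le2|z-z'|$ and $d_*(z,\infty)=2/|z+i|$.

The random curve $\gamma^n$ is a simple path of edges from $a^n$ to $b^n$ that lies in $D^n$ apart from its endpoints. It is parameterized by the half-plane capacity of $\tilde\gamma^n=\varphi^n(\gamma^n)$. The last edge meets the polygon $\partial D^n$ at a positive angle, so $\tilde\gamma^n$ has unbounded height and time runs over $[0,\infty)$. The curve is adapted to an exploration filtration $(\cF_t)$. We write $D^n_t=D^n\setminus\gamma^n[0,t]$, and call $t$ a \emph{vertex time} if $\gamma^n(t)$ is a vertex.

\subsubsection{The Crossing Condition}

Let $A=\{r<|z-z_0|<r'\}$ be an annulus whose inner circle meets $\partial D^n_\tau$. Its \emph{avoidable part} at time $\tau$ is the union of those components of $A\cap D^n_\tau$ that do not disconnect $\gamma^n(\tau)$ from $b^n$ in $D^n_\tau$. For all other annuli the avoidable part is empty. An \emph{unforced crossing after $\tau$} is a subarc of $\gamma^n[\tau,\infty)$ that joins the two circles and lies in the closure of the avoidable part.

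\begin{definition}\label{def:KS}
The curves satisfy the \emph{KS Condition} with modulus $M>1$ if, for all $n$, all stopping times $\tau$ and all annuli $A$ with $r'>Mr$,
\[
\IP(\gamma^n\text{ makes an unforced crossing of $A$ after $\tau$}\mid\cF_\tau)<1/2 .
\]
\end{definition}

\subsection{The Main Theorem and an Outline of its Proof}

A family of curves is \emph{$\kappa$-admissible} if it satisfies the KS Condition and has an observable which, up to errors $n^{-s}$, is a martingale and agrees with a non-degenerate SLE$_\kappa$ observable. The precise meaning is given in Definition~\ref{def:adm}.

\begin{theorem}[{Main Theorem, \cite[Theorem~1.7]{BR}}]\label{thm:main}
Let $(\gamma^n)$ be $\kappa$-admissible, $\kappa\in(0,8)$, with exponent $s$ and KS modulus $M$. There is $u=u(s,M)>0$ with the following property. Suppose that $\Crad(\varphi)>R$, $\diam D\le R_1$, $T\ge1$ and $\rho\in(0,1)$. Then for $n\ge N$ one can couple $\gamma^n$ with a standard Brownian motion $B$ so that
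\begin{equation}\label{eq:main}
\IP\Bigl(\sup_{t\le T_\rho}d_*\bigl(\tilde\gamma^n(t),\tilde\gamma(t)\bigr)>n^{-u}\Bigr)<n^{-u}.
\end{equation}
Here $\tilde\gamma$ is the chordal SLE$_\kappa$ curve driven by $\sqrt\kappa B$, and $T_\rho=T\wedge\inf\{t:d_*(\tilde\gamma(t),\infty)\le\rho\}$. The threshold $N$ depends only on the admissibility data and on $\kappa,M,T,\rho,R,R_1$.

If $\psi=\fp^{-1}$ is $\alpha$-H\"older on $\overline\ID$, then in the same coupling, with $\lambda=\alpha u/2$,
\begin{equation}\label{eq:mainholder}
\IP\Bigl(\sup_{t\le T_\rho}\bigl|\gamma^n(t)-\psi(\Phi^{-1}(\tilde\gamma(t)))\bigr|>n^{-\lambda}\Bigr)<n^{-\lambda}
\end{equation}
for $n\ge N$, where $N$ now depends also on $\alpha$ and on the H\"older norm of $\psi$.
\end{theorem}

The bound \eqref{eq:mainholder} implies the one stated in \cite{BR}, where $\lambda=\frac12\min\{\alpha^2/100,\alpha u\}$. The radial analogue is Theorem~\ref{thm:radial}. As in \cite{BR}, the statement does not specify $u$. Our value is explicit but very small, and we do not claim to match the value that can be extracted from the original proof.

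\medskip\noindent\emph{Outline.}
Section~\ref{sec:driving} uses the observable alone to couple the driving term with $\sqrt\kappa B$. Section~\ref{sec:paths} uses the KS Condition alone for the chain
\[
\text{a small half-disc is avoided}\ \Longrightarrow\ \text{one-point estimate}\ \Longrightarrow\ \text{derivative bound at the tip}.
\]
The derivative bound places each of the two curves near $f_t(iy)$, where $f_t$ is its centered inverse Loewner map and $y$ is small. These two points are close to each other because the driving terms are.

\subsection{Loewner Chains and Classical Estimates}\label{sec:loewner}

See \cite{Law} for background. A continuous real function $w$ with $w_0=0$ drives the Loewner equation
\[
\partial_tg_t(z)=v(g_t(z)-w_t),\qquad g_0(z)=z,\qquad v(z)=2/z .
\]
The map $Z_t=g_t-w_t$ sends $H_t=\IH\setminus K_t$ conformally onto $\IH$, and we put $f_t=Z_t^{-1}$. If the hulls $K_t$ are generated by a curve, its position at time $t$ is $\lim_{y\downarrow0}f_t(iy)$. This is so for $\tilde\gamma^n$, whose driving term we call $W^n$, and for SLE$_\kappa$ \cite{RS}.

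For $z\in H_t$ set
\[
Y_t=\Im Z_t(z),\qquad S_t=\frac{Y_t}{|Z_t(z)|},\qquad \Upsilon_t=\frac{Y_t}{|g_t'(z)|}.
\]
Thus $S_t\in(0,1]$, and $2\Upsilon_t$ is the conformal radius of $H_t$ at $z$. Differentiation gives
\begin{equation}\label{eq:flow}
\partial_t\log Y_t=-\frac2{|Z_t|^2},\qquad \partial_t\log\Upsilon_t=2S_t^2\,\partial_t\log Y_t .
\end{equation}
The height $Y_t$ falls at speed less than $3$ while $Y_t\ge1$, and $\Re g_t(z)$ moves away from $w_t$. Hence
\begin{equation}\label{eq:box}
Y_t\le1\ \Longrightarrow\ \Im z\le1+3t,\qquad\quad
|\Re Z_t|\le1\ \Longrightarrow\ |\Re z|\le1+\max_{[0,t]}|w| .
\end{equation}

Besides the Koebe theorems and basic martingale theory, we use three classical facts. The constant $C_0$ is absolute.
\begin{enumerate}
\item[(B)] \emph{Beurling's estimate} (see \cite[Chapter~11]{Pom}, \cite[\S3.8]{Law}). If $g$ maps $\Omega$ conformally onto $\ID$ and $E$ is a curve in $\Omega$, then
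$\diam g(E)\le C_0\bigl(\diam E/|(g^{-1})'(0)|\bigr)^{1/2}$.
\item[(H)] \emph{Size of a hull} (\cite[Lemma~2.1]{LSW}). $\sqrt t+\max_{[0,t]}|w|\le C_0\diam K_t$.
\item[(S)] \emph{Skorokhod embedding} (see \cite[Chapter~8]{Dur}). Let $\mu$ be a centered law on $[-h,h]$. Using independent extra randomness, one can stop a standard Brownian motion at a time $\vartheta$, no later than its exit from $(-h,h)$, so that its value has law $\mu$. Then $\IE\vartheta=\int x^2\,d\mu$ and $\IE\vartheta^2\le2h^4$.
\end{enumerate}

\section{Conditions on the Martingale Observable}

With $f_t$ the chain driven by $W^n$, put
\[
F_t=(\varphi^n)^{-1}\circ f_t:\IH\to D^n_t,\qquad \Crad^n_t=|F_t'(i)| .
\]
Since $\partial D^n_t$ is polygonal, $F_t$ is continuous on $\overline\IH$. It sends $0$ to the tip and $\infty$ to $b^n$.

Fix $m,l\ge0$ with $m+l\ge1$. A \emph{configuration} $\hat p$ in $D^n_t$ consists of $m$ interior points and $l$ prime ends, and $\Xi_t(\hat p)$ denotes its image under $F_t^{-1}$. For functions on $\IH^m\times(\IR\setminus\{0\})^l$, let $\cA$ be the derivative along the vector field that moves each point $z$ with velocity $v(z)$. Let $\cD$ be the derivative along the field that moves each point with velocity $1$. The BPZ equation is
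\begin{equation}\label{eq:BPZ}
\cA\fh+\frac\kappa2\,\cD^2\fh=0 .
\end{equation}
A complex-valued solution on an open set $\cV$ is \emph{non-degenerate} if there are $\fv_1,\fv_2\in\cV$, possibly equal, for which the real-linear map
\begin{equation}\label{eq:nondeg}
\IR^2\to\IC^2,\qquad (x,x')\mapsto\bigl(\tfrac12\cD^2\fh(\fv_k)\,x+\cD\fh(\fv_k)\,x'\bigr)_{k=1,2}
\end{equation}
is injective.

\begin{definition}\label{def:adm}
\emph{Admissibility data} consist of $m,l$, an exponent $s\in(0,1)$, a bounded open set $\cV\subset\IH^m\times(\IR\setminus\{0\})^l$ of tuples of distinct points, a non-degenerate solution $\fh\in C^3(\cV)$ of \eqref{eq:BPZ}, and a threshold function $n_0$. They do not depend on $D$, $\varphi$ or $n$.

The curves are \emph{weakly $\kappa$-admissible} if there are such data, and adapted functions $H^n_t$ on the configurations in $D^n_t$, defined at vertex times, with the following property. Let $r>0$, $\diam D\le R_1$ and $n\ge n_0(r,R_1)$. Let $\tau\le\tau'$ be bounded stopping times, $G\in\cF_\tau$, and $\hat p$ an $\cF_\tau$-measurable configuration in $D^n_\tau$. Suppose that on $G$ both times are vertex times, and that $\Crad^n_t\ge r$ and $\Xi_t(\hat p)\in\cV$ for all $t\in[\tau,\tau']$. Then $\one_GH^n_{\tau'}(\hat p)$ is integrable, and on $G$
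\begin{equation}\label{eq:adm}
\bigl|H^n_\tau(\hat p)-\IE[\one_GH^n_{\tau'}(\hat p)\mid\cF_\tau]\bigr|\le n^{-s},\qquad
\bigl|H^n_\tau(\hat p)-\fh(\Xi_\tau(\hat p))\bigr|\le n^{-s}.
\end{equation}
They are \emph{$\kappa$-admissible} if they also satisfy the KS Condition.
\end{definition}

This is \cite[Definition~3.1]{BR}, except that we omit requirements we do not need, notably the domain Markov property. The second bound in \eqref{eq:adm} also holds at $\tau'$, by the definition applied to the pair $(\tau',\tau')$. Hence, in the same situation,
\begin{equation}\label{eq:almost}
\bigl|\IE[\one_G\,\fh(\Xi_{\tau'}(\hat p))\mid\cF_\tau]-\fh(\Xi_\tau(\hat p))\bigr|\le3n^{-s}\qquad\text{on }G .
\end{equation}
The observables $H^n$ enter only through this inequality.

\section{Convergence of the Driving Term}\label{sec:driving}

Fix $T,L\ge1$. For a driving term $w$, let
\[
\sigma(w)=T\wedge\inf\{t:|w_t|\ge L\}.
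\]
In this section $\Crad(\varphi)>R$ and $\diam D\le R_1$. Constants, and the meaning of ``large $n$'', depend only on the admissibility data and on $\kappa,T,L,R,R_1$.

\begin{theorem}\label{thm:driving}
Let the curves be weakly $\kappa$-admissible. For large $n$ one can couple $\gamma^n$ with a standard Brownian motion $B$ so that
\[
\IP\Bigl(\sup_{t\le\sigma(W^n)}|W^n_t-\sqrt\kappa B_t|>n^{-s/16}\Bigr)\le n^{-s/16}.
\]
\end{theorem}

\subsection{The Discrete Domains}

The next lemma needs no regularity of $\partial D$. It will also give the H\"older part of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:domain}
For $n\ge N(R)$ we have $\sup_{D^n}|\fp^n-\fp|\le C(R)\,n^{-1/4}$ and $\Crad(\varphi^n)\ge R/2$.
\end{lemma}

\begin{proof}
Let $U=\fp(D^n)$ and $h=C_0(Rn)^{-1/2}$. By (B) and Definition~\ref{def:approx}(ii), each point of $\ID\cap\partial U$ is joined to $\partial\ID$ by a curve in $\ID\setminus U$ of diameter at most $h$. In particular $B(0,1-h)\subset U$. Let $g:U\to\ID$ be conformal with $g(0)=0$ and $g'(0)>0$. We first show that
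\begin{equation}\label{eq:nearid}
g(z)=z+O(\sqrt h),\qquad z\in U .
\end{equation}

The Schwarz lemma gives $|z|\le|g(z)|\le|z|/(1-h)$ on $B(0,1-h)$. So $\log(g(z)/z)$ has real part $O(h)$ there, and it is real at $0$. By the Schwarz integral formula it is $O(h\log(1/h))$ for $|z|\le1-2h$. This proves \eqref{eq:nearid} for such $z$.

Now let $z\in U$ with $|z|>1-2h$. Put $\omega=z/|z|$ and $z'=(1-5h)\omega$, and let $\chi$ be the component of $U\cap\partial B(\omega,5h)$ through $z'$. The endpoints of $\chi$ have modulus at least $1-h$, so they lie on opposite sides of the diameter $[-\omega,\omega]$, at distance more than $h$ from it. Join them to $\partial\ID$ as above. The resulting curve has its ends on $\partial\ID$ on opposite sides of the diameter, and meets the diameter only at $z'$. It therefore separates $z$ from $0$ in $\ID$. Its only part in $U$ is $\chi$. Thus $g(\chi)$ is a crosscut of $\ID$ through $g(z')$ that separates $g(z)$ from $0$, and its diameter is $O(\sqrt h)$ by (B). Hence $g(z)=g(z')+O(\sqrt h)$, and \eqref{eq:nearid} follows.

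By (B), Definition~\ref{def:approx}(iii) and \eqref{eq:nearid}, the map $g\circ\fp$ sends $a^n$ and $b^n$ to within $O(\sqrt h)$ of $-1$ and $1$. An automorphism of $\ID$ that is $O(\sqrt h)$-close to the identity corrects both errors. So $\fp^n(c)=O(\sqrt h)$, by minimality. The automorphism $\fp^n\circ(g\circ\fp)^{-1}$ then moves both $0$ and a boundary point by $O(\sqrt h)$, so it too is $O(\sqrt h)$-close to the identity. This proves the first claim.

It follows that $\fp\circ(\fp^n)^{-1}$ has value $O(\sqrt h)$ and derivative $1+O(\sqrt h)$ at $0$. The distortion theorem for $\fp^{-1}$ gives the second claim.
\end{proof}

For the rest of this section we write $W=W^n$ and $\sigma=\sigma(W^n)$.

\begin{lemma}\label{lem:edge}
There is a constant $r_0>0$ such that the following holds for large $n$. Suppose that $t\le T+1$ and $\max_{[0,t]}|W|\le L+1$, and let $t^+$ be the first vertex time in $[t,\infty]$. Then
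\[
\Crad^n_t\ge r_0,\qquad \sqrt{t^+-t}+\sup_{[t,t^+]}|W-W_t|\le Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $z=f_t(i)$. By \eqref{eq:box}, $1\le\Im z\le3T+4$ and $|\Re z|\le L+2$. By \eqref{eq:flow}, $\Upsilon_t/\Upsilon_0\ge(Y_t/Y_0)^2$, that is, $|f_t'(i)|\ge1/\Im z$. Lemma~\ref{lem:domain} and the distortion theorem bound $|((\varphi^n)^{-1})'(z)|$ from below. The chain rule gives the first claim.

Apply (B) to the map $(F_t\circ\Phi)^{-1}$ and the segment $\gamma^n(t,t^+)$. The image starts at $-1$ and has diameter $O(n^{-1/2})$. So $F_t^{-1}(\gamma^n(t,t^+))$ also has diameter $O(n^{-1/2})$. This curve is driven by $W_{t+\cdot}-W_t$, and (H) gives the second claim.
\end{proof}

\subsection{The Key Estimate}

Let $\eps=n^{-s/3}$ and $\tau_0=0$. If $\tau_j<\sigma$, wait until $(t-\tau_j)+(W_t-W_{\tau_j})^2$ reaches $\eps^2$, and let $\tau_{j+1}$ be the first vertex time from then on. Otherwise let $\tau_{j+1}=\tau_j$. The index $J=\min\{j:\tau_j\ge\sigma\}$ is at most the number of vertices. Write $\Delta\tau_j=\tau_{j+1}-\tau_j$ and $\Delta W_j=W_{\tau_{j+1}}-W_{\tau_j}$. Since $n^{-1/2}=o(\eps)$, Lemma~\ref{lem:edge} shows that for large $n$ and $j<J$,
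\begin{equation}\label{eq:step}
\Delta\tau_j\le2\eps^2,\qquad \max_{[\tau_j,\tau_{j+1}]}|W-W_{\tau_j}|\le2\eps,\qquad \Delta\tau_j+(\Delta W_j)^2\ge\eps^2/2 .
\end{equation}
In particular $\tau_J\le T+1$, and $\Crad^n_t\ge r_0$ on $[0,\tau_J]$.

\begin{proposition}\label{prop:key}
For large $n$ and all $j$,
\[
\bigl|\IE[\Delta W_j\mid\cF_{\tau_j}]\bigr|+\bigl|\IE[(\Delta W_j)^2-\kappa\Delta\tau_j\mid\cF_{\tau_j}]\bigr|\le C\eps^3\,\one_{\{j<J\}} .
\]
\end{proposition}

\begin{proof}
The increments vanish off $G=\{j<J\}\in\cF_{\tau_j}$, so we work on $G$. Let $\fv$ be $\fv_1$ or $\fv_2$, and put $\hat p=F_{\tau_j}(\fv)$. Each coordinate $\xi$ of $\Xi_t(\hat p)$ solves $d\xi=v(\xi)\,dt-dW$. By \eqref{eq:step}, for large $n$ the configuration $\Xi_t(\hat p)$ stays within $O(\eps)$ of $\fv$ during $[\tau_j,\tau_{j+1}]$, and hence in $\cV$. Moreover
\[
\Xi_{\tau_{j+1}}(\hat p)=\fv+v(\fv)\,\Delta\tau_j-(1,\dots,1)\,\Delta W_j+O(\eps^3),
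\]
where $v$ acts on each coordinate. Taylor's formula at $\fv$ and \eqref{eq:BPZ} give
\[
\fh(\Xi_{\tau_{j+1}}(\hat p))-\fh(\fv)=\tfrac12\cD^2\fh(\fv)\bigl((\Delta W_j)^2-\kappa\Delta\tau_j\bigr)-\cD\fh(\fv)\,\Delta W_j+O(\eps^3).
\]
By \eqref{eq:almost}, the left side has conditional expectation $O(\eps^3)$. This holds for both choices of $\fv$, and the fixed linear map \eqref{eq:nondeg} is injective.
\end{proof}

\begin{remark}
As in \cite{BR}, the observables are defined on all configurations. If they are given only at vertices, move each point of $\hat p$ to a vertex of its face or boundary edge. By (B) this changes $\fv$ by $O(n^{-1/2})$. The same proof applies, because injectivity of \eqref{eq:nondeg} is an open condition.
\end{remark}

\subsection{Proof of Theorem \ref{thm:driving}}

By Proposition~\ref{prop:key} and the last inequality in \eqref{eq:step}, we have $(1+\kappa)\IE[\Delta\tau_j\mid\cF_{\tau_j}]\ge\eps^2/4$ on $\{j<J\}$ for large $n$. Since $\sum_j\Delta\tau_j\le T+1$,
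\begin{equation}\label{eq:EJ}
\IE J\le C\eps^{-2}.
\end{equation}
Let $\cG_j\subset\cF_{\tau_j}$ be the finite $\sigma$-algebra generated by $\gamma^n[0,\tau_j]$. Proposition~\ref{prop:key} also holds with $\cG_j$ in place of $\cF_{\tau_j}$. Put $X_j=\Delta W_j-\IE[\Delta W_j\mid\cG_j]$.

We build the curve piece by piece from a Brownian motion $\widehat B$, starting with $\vartheta_0=0$. Suppose that $\gamma^n[0,\tau_j]$ and $\vartheta_j$ have been constructed. Use (S) to find $\vartheta_{j+1}\ge\vartheta_j$ such that $\widehat B_{\vartheta_{j+1}}-\widehat B_{\vartheta_j}$ has the law of $X_j$ given $\cG_j$. Take this increment as the value of $X_j$. Then, with fresh randomness, sample $\gamma^n[\tau_j,\tau_{j+1}]$ from its law given $\cG_j$ and $X_j$. For $j\ge J$ put $\vartheta_{j+1}=\vartheta_j$, and sample the rest of the curve from its conditional law.

Let $\cH_j$ record everything constructed up to stage $j$. By the strong Markov property, the next piece of the curve has the same law given $\cH_j$ as given $\cG_j$. So the curve has the correct law. Also $\widehat B_{\vartheta_k}=\sum_{j<k}X_j$.

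The variables $U_j=\vartheta_{j+1}-\vartheta_j-\kappa\Delta\tau_j$ vanish for $j\ge J$. Since $|X_j|\le4\eps$, (S) and Proposition~\ref{prop:key} give $|\IE[U_j\mid\cH_j]|\le C\eps^3$ and $\IE[U_j^2\mid\cH_j]\le C\eps^4$. Split $\sum_{j<k}U_j$ into its predictable and martingale parts, and apply Doob's $L^2$ inequality to the latter. With \eqref{eq:EJ}, we obtain
\[
\IE\max_k|W_{\tau_k}-\widehat B_{\vartheta_k}|+\IE\max_k|\vartheta_k-\kappa\tau_k|\le C\eps^3\,\IE J+C(\eps^4\,\IE J)^{1/2}\le C\eps .
\]
So both maxima are at most $\eps^{1/2}$, outside an event of probability $C\eps^{1/2}$. By Gaussian tail bounds, outside another such event $\widehat B$ oscillates by at most $\eps^{1/5}$ on every subinterval of $[0,\kappa T+1]$ of length $2\eps^{1/2}$. Each $t\le\sigma$ lies in some $[\tau_k,\tau_{k+1}]$ with $k<J$, and then \eqref{eq:step} gives
\[
|W_t-\widehat B_{\kappa t}|\le2\eps+\eps^{1/2}+\eps^{1/5}\le n^{-s/16}
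\]
for large $n$. Take $B_t=\kappa^{-1/2}\widehat B_{\kappa t}$.\qed

\section{From Driving Terms to Paths}\label{sec:paths}

Away from the real line, $f_t$ is a Lipschitz function of the driving term.

\begin{lemma}\label{lem:gronwall}
Let $f^1,f^2$ be driven by $w^1,w^2$, with $|w^1-w^2|\le\eps$ on $[0,t]$. If $y=\Im\zeta\in(0,1]$, then
$|f^1_t(\zeta)-f^2_t(\zeta)|\le2(1+3t)\,\eps/y$.
\end{lemma}

\begin{proof}
For $r\in[0,t]$ put $h_j(r)=g^j_{t-r}(f^j_t(\zeta))$, $z_j(r)=h_j(r)-w^j_{t-r}$ and $d=|h_1-h_2|+\eps$. Then $h_j'=-v(z_j)$, $d(0)\le2\eps$ and $|z_1-z_2|\le d$. By \eqref{eq:flow}, almost everywhere
\[
\frac{d'}d\le\frac2{|z_1||z_2|}\le\frac1{|z_1|^2}+\frac1{|z_2|^2}=\frac12\bigl(\log\Im z_1+\log\Im z_2\bigr)' .
\]
Integrate, using $\Im z_j(0)=y$ and $\Im z_j(t)\le1+3t$.
\end{proof}

\subsection{Main Estimate for the Derivative at the Tip}

The following constants depend only on the KS modulus $M$:
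\[
\delta=e^{-100M^2},\qquad K=\frac{20}\delta,\qquad \theta=\frac{\log(3/2)}{\log K},\qquad \beta=\frac{\log(15/14)}{2K^{10}} .
\]
Note that $\theta,\beta\in(0,1)$. For a driving term $w$ define
\[
\Theta(w)=\sup\bigl\{\,y^{3-\beta}|f_t'(iy)|^3:\ 0\le t\le\sigma(w),\ 0<y\le1/2\,\bigr\}.
\]

\begin{proposition}\label{prop:deriv}
Under the KS Condition, $\IE\,\Theta(W^n)\le C_1LT^2$ for every $n$, where $C_1$ is absolute.
\end{proposition}

Before proving this, we pass it on to SLE.

\begin{corollary}\label{cor:SLE}
If the curves are $\kappa$-admissible, then $\IE\,\Theta(\sqrt\kappa B)\le C_1LT^2$.
\end{corollary}

\begin{proof}
By continuity in $t$, the supremum defining $\Theta$ may be restricted to $t<\sigma(w)$. For fixed $t$ and $y$, the condition $t<\sigma(w)$ is open in the uniform norm on $[0,T]$. The map $w\mapsto f_t'(iy)$ is continuous, by Lemma~\ref{lem:gronwall} and Cauchy's estimate. Thus $\Theta$ is lower semicontinuous.

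In the coupling of Theorem~\ref{thm:driving}, replace the increments of $W^n$ after time $\sigma(W^n)$ by those of $\sqrt\kappa B$. This does not change $\Theta(W^n)$, and the modified processes converge in law to $\sqrt\kappa B$ on $[0,T]$. By the portmanteau theorem, $\IE\,\Theta(\sqrt\kappa B)\le\liminf_n\IE\,\Theta(W^n)$.
\end{proof}

\subsection{Proof of the Main Estimate}

Here $n$ is fixed and all Loewner notation refers to $W^n$. The KS Condition is used only in the next lemma.

\begin{lemma}[Avoiding a half-disc]\label{lem:halfdisc}
Let $\tau$ be a stopping time and let $x\in\IR\setminus\{0\}$ be $\cF_\tau$-measurable. On $\{\tau<\infty\}$, with conditional probability at least $1/2$ given $\cF_\tau$, the curve $\gamma^n(\tau,\infty)$ avoids $F_\tau(\IH\cap B(x,\delta|x|))$.
\end{lemma}

\begin{proof}
For $r\in I=[\delta|x|,|x|/2]$ let $\ell_r=F_\tau(\overline\IH\cap\partial B(x,r))$. Choose $r_1\in I$ minimizing $\diam\ell_r$, call the minimum $d>0$, and pick $z_0\in\ell_{r_1}$.

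We claim that some $\ell_{r_2}$ misses $\overline B(z_0,2Md)$. If not, each $\ell_r$ has length at least $d$ inside $B'=B(z_0,3Md)$: either it leaves $B'$, or it lies in $B'$ and has diameter at least $d$. By the Cauchy--Schwarz inequality,
\[
d^2\le\pi r\int_{\IH\cap\partial B(x,r)}\one_{\{F_\tau\in B'\}}\,|F_\tau'(\zeta)|^2\,|d\zeta|,\qquad r\in I .
\]
Divide by $\pi r$ and integrate over $I$. Since $F_\tau$ is injective,
\[
\frac{d^2}\pi\log\frac1{2\delta}\le\operatorname{Area}(B')=9\pi M^2d^2,
\]
contrary to the choice of $\delta$.

So there is an annulus $A$, with rational center and radii and with ratio of radii greater than $M$, such that one arc $\ell_{r_1}$ lies strictly inside its inner circle and another arc $\ell_{r_2}$ lies strictly outside its outer circle. Take the first annulus with this property in a fixed enumeration. It is $\cF_\tau$-measurable and takes countably many values, so the KS Condition applies to it. Its inner circle meets $\partial D^n_\tau$, because this connected set meets both arcs.

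Let $\Omega$ be the image under $F_\tau$ of the open half-annulus about $x$ between the radii $r_1$ and $r_2$. A curve from the tip that enters $F_\tau(\IH\cap B(x,\delta|x|))$ must cross $\Omega$ from one arc to the other. It therefore crosses $A$ inside $\Omega$. The component of $A\cap D^n_\tau$ in which it does so misses both arcs, and hence lies in $\Omega$. The path $F_\tau(i\IR_+)$ joins the tip to $b^n$ and avoids $\Omega$. So the crossing is unforced, and has conditional probability less than $1/2$.
\end{proof}

Now fix $z\in\IH$ outside the image of the edges of $\Gamma^n$. This excludes a set of area zero. The curve never hits $z$, so $Y_t,S_t,\Upsilon_t$ are positive and continuous on $[0,\infty)$.

\begin{lemma}[A point at a small angle is left behind]\label{lem:behind}
Let $\tau$ be a stopping time. On $\{\tau<\infty,\ S_\tau\le1/K\}$, with conditional probability at least $1/2$ given $\cF_\tau$,
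\[
S_t<KS_\tau\qquad\text{and}\qquad\log(\Upsilon_\tau/\Upsilon_t)<K^2S_\tau^2\qquad\text{for all }t\ge\tau .
\]
\end{lemma}

\begin{proof}
Write $\zeta=x+iy=Z_\tau(z)$, $r=\delta|x|$ and $\eta=y/r$. Since $|x|\ge|\zeta|/2$, we have $\eta\le KS_\tau/10\le1/10$. Assume the event of Lemma~\ref{lem:halfdisc} for this $x$. For $t\ge\tau$, the map $g=Z_t\circ f_\tau$ sends a slit half-plane containing the half-disc $\IH\cap B(x,r)$ conformally onto $\IH$.

The conformal radii of $\IH$ and of the half-disc at $\zeta$ are $2y$ and $2y(1-\eta^2)/(1+\eta^2)$. That of the slit half-plane is $2Y_t/|g'(\zeta)|$. By monotonicity,
\[
e^{-3\eta^2}\le\frac{1-\eta^2}{1+\eta^2}\le\frac{Y_t}{y|g'(\zeta)|}=\frac{\Upsilon_t}{\Upsilon_\tau}\le1 .
\]
This gives the second inequality.

By reflection, $g$ extends to a univalent function on $B(x,r)$. It omits $0$, which corresponds to the tip of the slit. Koebe's one-quarter theorem in $B(\zeta,r/2)$ gives $|Z_t(z)|=|g(\zeta)|\ge r|g'(\zeta)|/8$. Since $Y_t\le y|g'(\zeta)|$, we get $S_t\le8\eta<KS_\tau$.
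\end{proof}

\begin{lemma}[One-point estimate]\label{lem:onepoint}
Let $Q^*(z)=\sup\{S_t^\theta\,\Upsilon_t\,Y_t^{-\beta}:t\ge0,\ Y_t\le1\}$, with $\sup\emptyset=0$. Then
\[
\IE\,Q^*(z)\le26\max\{1,\Im z\}.
\]
\end{lemma}

\begin{proof}
We cut time into steps over which $Q_t=S_t^\theta\Upsilon_t$ contracts on average, while $Y_t$ changes by a bounded factor. Let $t_0=\inf\{t:Y_t\le1\}$. If $t_k<\infty$, let $t_{k+1}$ be the first $t>t_k$ at which one of the following holds:
\[
\text{(a) }\ S_t=K^{-4}S_{t_k},\qquad
\text{(b) }\ S_t=KS_{t_k},\qquad
\text{(c) }\ \log(\Upsilon_{t_k}/\Upsilon_t)=K^2S_{t_k}^2 .
\]
If there is no such time, all later $t_j$ are infinite. By positivity and continuity of $S$ and $\Upsilon$, we have $t_k\to\infty$.

\emph{Step 1: bounds within a step.} Let $t\in[t_k,t_{k+1}]$ be finite. Since $K^\theta=3/2$ and $\Upsilon$ decreases, $Q_t\le\frac32Q_{t_k}$. Since $S\ge K^{-4}S_{t_k}$ during the step, \eqref{eq:flow} gives
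\begin{equation}\label{eq:steplength}
K^2S_{t_k}^2\ \ge\ \log\frac{\Upsilon_{t_k}}{\Upsilon_t}\ \ge\ \frac12K^{-8}S_{t_k}^2\log\frac{Y_{t_k}}{Y_t}.
\end{equation}
(The factor $\frac12$ could be $2$; the weaker form also covers the radial case.) The angle $S_{t_k}$ cancels, leaving $\log(Y_{t_k}/Y_t)\le2K^{10}$. Thus $Y_t^{-\beta}\le\frac{15}{14}Y_{t_k}^{-\beta}$.

\emph{Step 2: contraction.} With the convention $Q_\infty=0$, we claim that
\begin{equation}\label{eq:contract}
\IE[Q_{t_{k+1}}\mid\cF_{t_k}]\le\tfrac78\,Q_{t_k}.
\end{equation}
A step that ends by (a), or never ends, multiplies $Q$ by at most $(2/3)^4<1/4$. If $S_{t_k}\le1/K$, then by Lemma~\ref{lem:behind} the step is of this kind with conditional probability at least $1/2$. The mean factor is then at most $\frac12\cdot\frac14+\frac12\cdot\frac32=\frac78$. If $S_{t_k}>1/K$, then (b) is impossible because $S\le1$, and (c) multiplies $Q$ by at most $\frac32e^{-1}<\frac78$. This proves \eqref{eq:contract}.

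\emph{Step 3: summation.} On $\{t_0<\infty\}$ we have $Y_{t_0}=\min\{1,\Im z\}$ and $Q_{t_0}\le\Upsilon_0=\Im z$. Bounding the supremum by the sum over all steps,
\[
\IE\,Q^*(z)\le\frac{\Im z}{\min\{1,\Im z\}^\beta}\sum_{k\ge0}\frac32\Bigl(\frac{15}{14}\Bigr)^{k+1}\Bigl(\frac78\Bigr)^k\le26\max\{1,\Im z\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deriv}]
Let $t\le\sigma(W^n)$, $y\le1/2$ and $B'=B(iy,y/2)$. By \eqref{eq:box}, $f_t(B')$ lies in the deterministic rectangle $P=[-2L,2L]\times(0,4T]$. For $\zeta\in B'$, the point $z=f_t(\zeta)$ has $y/2\le Y_t\le1$, $S_t\ge1/2$ and $\Upsilon_t=Y_t|f_t'(\zeta)|$. So $Q^*(z)\ge\frac14y^{1-\beta}|f_t'(\zeta)|$. Changing variables in the area integral and using that $|f_t'|^3$ is subharmonic, we get
\[
\int_PQ^*\ \ge\ \frac14\,y^{1-\beta}\int_{B'}|f_t'|^3\ \ge\ \frac\pi{16}\,y^{3-\beta}|f_t'(iy)|^3 .
\]
The left side depends on neither $t$ nor $y$, so $\Theta(W^n)\le\frac{16}\pi\int_PQ^*$. Take expectations and use Lemma~\ref{lem:onepoint}.
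\end{proof}

\subsection{Proof of the Main Theorem}

Take $L=4C_0/\rho+1$ and the coupling of Theorem~\ref{thm:driving}. Write
\[
W=\sqrt\kappa B,\qquad \eps=n^{-s/16},\qquad y=\sqrt\eps .
\]
By Theorem~\ref{thm:driving}, Proposition~\ref{prop:deriv}, Corollary~\ref{cor:SLE} and Markov's inequality, the event
\[
\sup_{t\le\sigma(W^n)}|W^n_t-W_t|\le\eps,\qquad \Theta(W^n)\le y^{-\beta/2},\qquad \Theta(W)\le y^{-\beta/2}
\]
fails with probability at most $\eps+2C_1LT^2y^{\beta/2}$. We work on this event.

Up to time $T_\rho$ we have $|\tilde\gamma|\le|\tilde\gamma+i|\le2/\rho$, so $|W|\le L-1$ by (H). Hence $T_\rho\le\sigma(W)$. Also $T_\rho\le\sigma(W^n)$, since otherwise the two driving terms would differ by at least $1$ at time $\sigma(W^n)$.

Let $t\le T_\rho$. For each of the two chains, the distance from the tip to $f_t(iy)$ is at most
\[
\int_0^y|f_t'(ir)|\,dr\le y^{-\beta/6}\int_0^yr^{\beta/3-1}\,dr=\frac3\beta\,y^{\beta/6}.
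\]
By Lemma~\ref{lem:gronwall}, the two points $f_t(iy)$ are within $8T\eps/y=8Ty$ of each other. Therefore
\[
\sup_{t\le T_\rho}|\tilde\gamma^n(t)-\tilde\gamma(t)|\le\frac6\beta\,y^{\beta/6}+8Ty\le\Bigl(\frac6\beta+8T\Bigr)n^{-s\beta/192}.
\]
This proves \eqref{eq:main} for large $n$, with $u=s\beta/200$.

On the same event, Lemma~\ref{lem:domain} gives, for $0<t\le T_\rho$ and large $n$,
\[
\bigl|\fp(\gamma^n(t))-\Phi^{-1}(\tilde\gamma(t))\bigr|\le C(R)n^{-1/4}+n^{-u}\le2n^{-u}.
\]
If $\psi$ is $\alpha$-H\"older with constant $C_\psi$, the images of these two points under $\psi$ are within $2C_\psi n^{-\alpha u}$ of each other. This is at most $n^{-\lambda}$ for large $n$, and $t=0$ follows by continuity. Since $\lambda\le u$, we obtain \eqref{eq:mainholder}.\qed

\section{Appendix: The Radial Case}

Now $b=c$ is an interior point of $D$. In Definition~\ref{def:approx}, $b^n$ is instead an interior vertex with $|b^n-b|\le1/n$. The maps $\fp$ and $\fp^n$ send $(a,b)$ and $(a^n,b^n)$ to $(-1,0)$. The curve $\tilde\gamma^n=\fp^n(\gamma^n)$ is parameterized by radial capacity, and its driving function is $-e^{iW^n_t}$ with $W^n_0=0$.

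The KS Condition is unchanged. In Definition~\ref{def:adm}, $\Xi_t$ is the conformal map of $D^n_t$ onto $\ID$ that sends the tip to $1$ and $b^n$ to $0$, and $\Crad^n_t$ is the conformal radius of $D^n_t$ at $b^n$. The set $\cV$ lies in $\ID^m\times(\partial\ID\setminus\{1\})^l$. The operators $\cA$ and $\cD$ move each point $\xi$ with velocities $\xi(1+\xi)/(1-\xi)$ and $i\xi$.

\begin{theorem}[Main Theorem, radial case]\label{thm:radial}
Let the curves be $\kappa$-admissible in this sense, $\kappa\in(0,8)$, and let $|(\fp^{-1})'(0)|>R$, $\diam D\le R_1$ and $T\ge1$. For $n\ge N$ one can couple $\gamma^n$ with the radial SLE$_\kappa$ curve $\tilde\gamma$ driven by $-e^{i\sqrt\kappa B}$ so that
\[
\IP\Bigl(\sup_{t\le T}|\tilde\gamma^n(t)-\tilde\gamma(t)|>n^{-u}\Bigr)<n^{-u}.
\]
If $\psi=\fp^{-1}$ is $\alpha$-H\"older, then also $\IP(\sup_{t\le T}|\gamma^n(t)-\psi(\tilde\gamma(t))|>n^{-\lambda})<n^{-\lambda}$. The exponents and the dependence of $N$ are as in Theorem~\ref{thm:main}, without $\rho$.
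\end{theorem}

This contains \cite[Theorem~7.2]{BR}, where the supremum is stopped before the hull comes close to disconnecting $1$ from $0$.

\begin{proof}
Lift to $\IH$ by the covering map $E(z)=-e^{iz}$. The radial Loewner equation becomes the equation of Section~\ref{sec:loewner} with
\[
v(z)=\cot\frac z2=\sum_{k\in\IZ}\frac2{z-2\pi k}\qquad\text{(summed symmetrically)}.
\]
Here $H_t$ is the preimage under $E$ of the complement of the radial hull. The map $Z_t:H_t\to\IH$ is conformal and commutes with translation by $2\pi$. We put
\[
F_t=(\fp^n)^{-1}\circ E\circ f_t,\qquad S_t=\frac{Y_t}{\dist(Z_t,2\pi\IZ)},\qquad \sigma\equiv T,
\]
and go through the chordal proof.

\emph{The flow.} In place of \eqref{eq:flow} we have
\[
-\partial_t\log Y_t=\sum_k\frac2{|Z_t-2\pi k|^2},\qquad
-\partial_t\log\Upsilon_t=\sum_k\frac{4Y_t^2}{|Z_t-2\pi k|^4}.
\]
Also $|\partial_tY_t|\le\coth(Y_t/2)<3$ when $Y_t\ge1$, so the first half of \eqref{eq:box} holds. Lemma~\ref{lem:gronwall} follows by applying its displayed inequality to each term of the series for $v$.

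Suppose that $Y_t\le1$, and translate so that $|\Re Z_t|\le\pi$. Then $\sum_{k\ne0}|Z_t-2\pi k|^{-2}\le\frac14\le3|Z_t|^{-2}$. Hence
\[
-\partial_t\log\Upsilon_t\ge\frac{4S_t^2}{|Z_t|^2}\ge\frac12S_t^2\,(-\partial_t\log Y_t),
\]
which is what \eqref{eq:steplength} requires.

\emph{The driving term.} In Lemma~\ref{lem:domain}, the bound $\fp(b^n)=O(h)$ replaces the minimality argument: it shows directly that $\fp^n\circ(g\circ\fp)^{-1}$ moves $0$ by $O(\sqrt h)$. Consequently $\Crad^n_t=e^{-t}\Crad^n_0\ge e^{-t}R/2$, with no cutoff on $W^n$. The second claim of Lemma~\ref{lem:edge} follows from (B) applied to $\Xi_t$, because (H) also holds for radial hulls of small diameter \cite[Lemma~2.1]{LSW}.

Injectivity of \eqref{eq:nondeg} is an open condition, so we may assume that no point of $\fv_1$ or $\fv_2$ is the origin. In the local coordinate $\xi=e^{iz}$, the velocities defining $\cA$ and $\cD$ are $v(z)$ and $1$. Proposition~\ref{prop:key} and Theorem~\ref{thm:driving} now follow as before.

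\emph{The main estimate.} We need Lemma~\ref{lem:halfdisc} only for $0<|x|\le\pi$. Then $\overline B(x,|x|/2)$ lies strictly between two consecutive lines $\Re\zeta\in2\pi\IZ$. The map $F_\tau$ is injective on this open half-strip, and its image avoids the path $F_\tau(i\IR_+)$ from the tip to $b^n$. So the proof is unchanged.

In Lemma~\ref{lem:behind}, translate $z$ so that $|x|\le\pi$. The reflected map $g$ omits all of $2\pi\IZ$, so Koebe's theorem gives the same lower bound for $\dist(Z_t,2\pi\IZ)$. Lemma~\ref{lem:onepoint} follows.

In the proof of Proposition~\ref{prop:deriv}, the function $Q^*$ is $2\pi$-periodic, and $f_t(B')$ is disjoint from its translates by nonzero multiples of $2\pi$. We may therefore take $P=[0,2\pi]\times(0,4T]$. This gives $\IE\,\Theta(W^n)\le CT^2$, and the proof of Corollary~\ref{cor:SLE} gives the same bound for $\sqrt\kappa B$.

\emph{Conclusion.} Each curve is $\lim_{y\downarrow0}E(f_t(iy))$, and $E$ is $1$-Lipschitz on $\overline\IH$. The proof of Theorem~\ref{thm:main} therefore applies on the whole of $[0,T]$.
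\end{proof}

\end{document}
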